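\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ort}{\mathsf{O}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}

\title{A symplectic resolution of $\bC^4/(Q_8\times_{\bZ/2}D_8)$ by two blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bellamy and Schedler that
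$\bC^4/G$ has a symplectic resolution when $G=Q_8\times_{\bZ/2}D_8$.
Dividing $\bC^4$ by a normal subgroup of order four and blowing up gives
$T^*\bP^1\times T^*\bP^1$. The quotient of this by the remaining group
$(\bZ/2)^3$ has only singularities of types $A_1$ and $A_1\times A_1$, which
a second blow-up removes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Up to products, the finite groups $G<\Sp(V)$ for which a symplectic
resolution of $V/G$ is known are:
\begin{enumerate}
\item[(i)] the symmetric groups $S_{n+1}$, with $V=\bC^{2n}$;
\item[(ii)] the wreath products of a finite subgroup of $\SL_2(\bC)$ with
$S_n$, with $V=\bC^{2n}$;
\item[(iii)] the complex reflection group $G_4$, with $V=\bC^4$
\cite{Bel,LS};
\item[(iv)] the central product $Q_8\times_{\bZ/2}D_8$ of the quaternion and
dihedral groups of order eight, with $V=\bC^2\otimes\bC^2$ \cite{BS13}.
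\end{enumerate}
This note gives a direct construction in case (iv), and from now on $G$
denotes that group. Below we describe the resolution, state the two
propositions on which it depends, and compare the argument with earlier
ones. The group is described in \S\ref{s:group} and all proofs are in
\S\ref{s:proof}.

\subsection{Symplectic resolutions}\label{ss:res}
Let $M$ be a smooth irreducible quasi-projective complex variety with a
symplectic form $\omega$, and let $\Gamma$ be a finite group of
automorphisms of $(M,\omega)$. Then $\omega$ descends to the open set of
free orbits in $M/\Gamma$. A \emph{symplectic resolution} of $M/\Gamma$ is a
proper birational morphism $Y\to M/\Gamma$, with $Y$ smooth, such that the
pullback of this form extends to a symplectic form on $Y$. Such a morphism
is Poisson, as required in \cite{BS13}, since it is Poisson on a dense open
set.

Let $\cN:=\bC^2/\{\pm1\}$, and let $S\to\cN$ be the blow-up of the singular
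point $o$. (The surface $S$ is $T^*\bP^1$; we will only need the two charts
of \S\ref{ss:A1}.) The Klein four-group $H:=Q_8/\{\pm1\}$ acts on $\cN$, and
hence on $S$. The group $A:=H\times\langle\sigma\rangle\cong(\bZ/2)^3$ acts
on $\cN\times\cN$ and on $S\times S$ by
\begin{equation}\label{e:action}
h(p,q)=(hp,hq)\quad(h\in H),\qquad \sigma(p,q)=(q,p).
\end{equation}

\begin{theorem}\label{t:main}
The blow-up of $(S\times S)/A$ along its reduced singular locus is a
projective symplectic resolution of $\bC^4/G$.
\end{theorem}

This contains the main theorem of \cite{BS13}, which asserts that a
symplectic resolution exists.

\subsection{A condition on stabilizers}
Call a group of linear transformations of a four-dimensional vector space a
\emph{sign group} if, in some basis, it is one of
\[
\{1\}\times\{1\},\qquad \{\pm1\}\times\{1\},\qquad \{\pm1\}\times\{\pm1\},
\]
acting on $\bC^2\oplus\bC^2$ by scalars on each summand. Theorem
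\ref{t:main} follows from the next two statements. Only the first is special
to our group.

\begin{proposition}\label{p:stab}
For every $m\in S\times S$, the stabilizer $A_m$ acts faithfully on
$T_m(S\times S)$ as a sign group.
\end{proposition}

\begin{proposition}\label{p:blowup}
Let $(M,\omega)$ and $\Gamma$ be as in \S\ref{ss:res}, with $\dim M=4$.
Suppose that every stabilizer $\Gamma_m$ acts on $T_mM$ as a sign group.
Then the blow-up of $M/\Gamma$ along its reduced singular locus is a
symplectic resolution.
\end{proposition}

\subsection{Relation to earlier work}
We know of three earlier proofs that $\bC^4/G$ has a symplectic resolution.
Bellamy and Schedler \cite{BS13} obtain a smooth Poisson deformation from
the representation theory of symplectic reflection algebras, and then apply
a deep theorem of Namikawa \cite{Nam}. Donten-Bury and Wi\'sniewski
\cite{DW} construct resolutions as GIT quotients of the spectrum of a Cox
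ring, and check smoothness by computer. Bellamy, Craw, Rayan, Schedler and
Weiss \cite{BCRSW} avoid the computer. By comparing presentations of two
rings of invariants they identify $\bC^4/G$ with an affine quiver variety,
and the theory of Nakajima quiver varieties then supplies the resolutions.

The proof below needs no deformation theory, no stability conditions or
Hamiltonian reduction, and no ring of invariants other than
$\bC[x^2,xy,y^2]$. The earlier papers also prove more than existence:
\cite{BS13} determines which of the deformations are singular, and
\cite{DW,BCRSW} produce all $81$ projective symplectic resolutions. We do
not reprove those results.

Our ingredients have the following sources. Resolving the quotient by a
normal subgroup first is the usual approach to case (ii). The intermediate
space $(S\times S)/A$ is an instance of a construction of Bellamy and
Schedler \cite[\S\S2, 5]{BS16}, who use its stabilizers to rule out
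projective symplectic resolutions for other imprimitive groups. Similar
quotients of the square of a compact symplectic surface go back to Fujiki
\cite{Fuj}. Proposition \ref{p:blowup} is known: Floccari uses the same
blow-up for sixfolds of Kummer type \cite[Proposition 4.4]{Flo}. We include
a proof. The contribution of this note is the observation, Proposition
\ref{p:stab}, that for $G$ the construction of \cite{BS16} leads only to
sign groups, so that it proves existence.

\section{The group $Q_8\times_{\bZ/2}D_8$}\label{s:group}

We use two properties of the quaternion group $Q_8<\SL_2(\bC)$. Each
$g\in Q_8\setminus\{\pm1\}$ has eigenvalues $i$ and $-i$, and it
anticommutes with every element of $Q_8\setminus\{\pm1,\pm g\}$.

The group $D_8<\Ort_2(\bC)$ consists of the signed permutation matrices in
an orthonormal basis $e_1,e_2$, and $G$ is the image of $Q_8\times D_8$
acting on $\bC^2\otimes\bC^2$. Write $u\otimes e_1+v\otimes e_2$ as $(u,v)$,
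with $u=(x_1,y_1)$ and $v=(x_2,y_2)$. The symplectic form is then
$dx_1\wedge dy_1+dx_2\wedge dy_2$, and $G$ consists of the maps
\[
(u,v)\mapsto(\pm gu,\pm gv),\qquad (u,v)\mapsto(\pm gv,\pm gu),
\qquad g\in Q_8,
\]
with independent signs. Send these to $\bar g$ and $\bar g\sigma$
respectively, where $\bar g\in H$ is the class of $g$. This is a surjective
homomorphism $G\to A$ with kernel $N=\{\pm1\}\times\{\pm1\}$. The induced
action of $A=G/N$ on $\bC^4/N=\cN\times\cN$ is \eqref{e:action}. Therefore
\[
\bC^4/G=(\cN\times\cN)/A.
\]

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Recollections on the $A_1$ singularity}\label{ss:A1}
The coordinate ring of $\cN$ is $R=\bC[x^2,xy,y^2]$, the ideal of $o$ is
$\fm=(x^2,xy,y^2)$, and $S=\Proj\bigoplus_{n\ge0}\fm^n$. Since
$(xy)^2=x^2y^2$, the charts of $x^2$ and of $y^2$ cover $S$. They are the
affine planes
\[
\Spec\bC[x^2,\,y/x]\qquad\text{and}\qquad\Spec\bC[y^2,\,x/y].
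\]
With $a=x^2$ and $t=y/x$ we have
\begin{equation}\label{e:form}
dx\wedge dy=\tfrac12\,da\wedge dt,
\end{equation}
and the same holds up to sign in the second chart. So $S\to\cN$ is a
symplectic resolution.

The group $\SL_2(\bC)/\{\pm1\}$ preserves $\fm$ and $dx\wedge dy$, so it
acts on $S$ preserving the symplectic form. The fiber over $o$ has
homogeneous coordinates $[x:y]$, and is thereby equivariantly identified
with the space of lines in $\bC^2$.

\subsection{Deduction of Theorem \ref{t:main} from the two propositions}
Let $X:=(S\times S)/A$. By \S\ref{s:group}, the $A$-equivariant map
$S\times S\to\cN\times\cN$ induces a morphism $\nu\colon X\to\bC^4/G$. It is
an isomorphism over $(\cN\setminus\{o\})^2/A$, and hence birational. It is
proper, because $S\times S\to X$ is surjective and
$S\times S\to\bC^4/G$ is proper.

The product symplectic form on $S\times S$ is $A$-invariant. By
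\S\ref{ss:A1}, on $(\cN\setminus\{o\})^2$ it is the form descended from
$\bC^4$. By Propositions \ref{p:stab} and \ref{p:blowup}, the blow-up $Y$ of
$X$ along its reduced singular locus is smooth, and this form extends to a
symplectic form on $Y$. Thus the composite $Y\to X\to\bC^4/G$ is a
symplectic resolution. Blow-ups and finite quotients of quasi-projective
varieties are quasi-projective, so $Y$ is quasi-projective and this proper
morphism is projective. \qed

\subsection{Proof of Proposition \ref{p:stab}}
We first find the fixed points on one factor.

\begin{lemma}\label{l:fixed}
Each $h\in H\setminus\{1\}$ fixes exactly two points of $S$, and acts as
$-1$ on the tangent space at both. Every element of $H\setminus\{1,h\}$
interchanges these two points.
\end{lemma}

\begin{proof}
Lift $h$ to $g\in Q_8$, and choose linear coordinates in which
$g=\diag(i,-i)$. Then $h$ negates $x^2$, $y/x$, $y^2$ and $x/y$, so it acts
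as $-1$ on both charts of $S$. Its fixed points are the two origins, which
are the points over $o$ given by the eigenlines of $g$. A lift of an element
of $H\setminus\{1,h\}$ anticommutes with $g$, and so interchanges these
eigenlines.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stab}]
We may assume that $m=(p,q)$ is fixed by some $\gamma\ne1$ in $A$. Then
$q=kp$ for some $k\in H$. Indeed, if $\gamma=h\sigma$ then $q=hp$. If
$\gamma=h\in H$, then $h$ fixes both $p$ and $q$, and they lie in one
$H$-orbit by Lemma \ref{l:fixed}.

The automorphism $\tau=\Id\times k$ of $S\times S$ commutes with $H$ and
satisfies $\tau\sigma\tau^{-1}=k\sigma$, because $H$ is abelian and $k^2=1$.
So $\tau$ normalizes $A$, and it carries $(p,p)$ to $(p,q)$. It is therefore
enough to treat $m=(p,p)$.

Now $A_m=H_p\times\langle\sigma\rangle$. Write $T_pS\oplus T_pS$ as the sum
of the antidiagonal and the diagonal. Then $\sigma$ acts as $(-1,1)$. By
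Lemma \ref{l:fixed}, either $H_p$ is trivial, or it has order two and its
generator acts as $(-1,-1)$. So $A_m$ acts faithfully, as
$\{\pm1\}\times\{1\}$ or as $\{\pm1\}\times\{\pm1\}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:blowup}}
The blow-up $Y\to M/\Gamma$ is projective and birational, and $\omega$
defines a closed rational two-form on $Y$. We must show that $Y$ is smooth
and that this form is regular and nondegenerate. All of this can be checked
locally over $M/\Gamma$ in the analytic topology.

Fix $m\in M$. We linearize the action of $\Gamma_m$ by Cartan's averaging
argument. Take a holomorphic chart $\phi$ near $m$ with values in $T_mM$,
such that $\phi(m)=0$ and $d\phi_m=\Id$. Then
\[
\frac1{|\Gamma_m|}\sum_{\gamma\in\Gamma_m}
(d\gamma_m)^{-1}\circ\phi\circ\gamma
\]
is $\Gamma_m$-equivariant and has derivative $\Id$ at $m$, so it is again a
chart. It identifies a neighborhood of the image of $m$ in $M/\Gamma$ with a
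neighborhood of the origin in $\bC^4$, $\cN\times\bC^2$, or $\cN\times\cN$.
In the first case there is nothing to prove.

Consider the case $\cN\times\cN$. The singular locus is
$(\{o\}\times\cN)\cup(\cN\times\{o\})$, and its ideal in $R\otimes R$ is
\[
(\fm\otimes R)\cap(R\otimes\fm)=\fm\otimes\fm.
\]
The Rees algebra $\bigoplus_n\fm^n\otimes\fm^n$ of this ideal is the Segre
product of two copies of $\bigoplus_n\fm^n$. Hence the blow-up is
$S\times S$, which is smooth.

In our chart, $\omega$ is a holomorphic symplectic form in
$(x_1,y_1,x_2,y_2)$, possibly with nonconstant coefficients, and it is
invariant under $\{\pm1\}\times\{\pm1\}$. The four product charts of
$S\times S$ are alike, so consider the one with coordinates $a_j=x_j^2$ and
$t_j=y_j/x_j$, for $j=1,2$. Substituting $y_j=t_jx_j$ in $\omega$ gives a
holomorphic form in $(x_1,t_1,x_2,t_2)$ which is invariant under each of the
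two maps $x_j\mapsto-x_j$. The coefficient of a term is therefore odd in
$x_j$ if the term contains $dx_j$, and even in $x_j$ otherwise. Since
$2x_j\,dx_j=da_j$, the form is holomorphic in $(a_1,t_1,a_2,t_2)$. Moreover,
by \eqref{e:form},
\[
\omega\wedge\omega=f\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2
=\tfrac14 f\,da_1\wedge dt_1\wedge da_2\wedge dt_2,
\]
where the invariant function $f$ has no zeros because $\omega$ is
nondegenerate on $M$. So the form is nondegenerate on the blow-up.

In the case $\cN\times\bC^2$, the singular locus is $\{o\}\times\bC^2$ and
the blow-up is $S\times\bC^2$. The argument for the form is the same, with
the substitution made only for $j=1$. This proves Proposition
\ref{p:blowup}, and with it Theorem \ref{t:main}. \qed

\end{document}
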